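\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{descentlemma}{Descent Lemma}

\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\Log}{\mathbf{Log}}
\newcommand{\LogSch}{\mathbf{LogSch}}
\newcommand{\CFG}{\mathbf{CFG}}
\newcommand{\LogCFG}{\mathbf{LogCFG}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\ul}{\underline}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title{A short proof of Gillam's Descent Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gillam's Descent Lemma uses minimal objects to decide when a groupoid fibration over log schemes comes from a groupoid fibration over schemes carrying a log structure. We give a short proof in the original generality. The construction that the lemma describes is applied a second time, with the given groupoid fibration in the role of the category of log schemes. The result maps to both of the categories to be compared, and both maps are fully faithful and surjective on objects.
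\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

This note gives a simpler proof of the main theorem of \cite{G}. The only prerequisite is the language of cartesian arrows, which is reviewed in \S\ref{section:definitions}. We state the theorem here and prove it in \S\ref{section:proofs}.

Fix an arbitrary fibered category
\[ \LogSch \to \Sch, \qquad X \mapsto \ul{X}, \]
and let $\Log \subseteq \LogSch$ be the subcategory of cartesian arrows. The names come from the forgetful functor from log schemes to schemes, whose cartesian arrows are the strict morphisms. In any category over $\Sch$, and so in any category over $\LogSch$, call an arrow \emph{vertical} if its image in $\Sch$ is an identity.

An object of $\LogCFG/\Sch$ is a functor $\M : \X \to \Log$ such that the composite $\X \to \Sch$ is a groupoid fibration. It determines a category $(\X,\M)$. An object is a pair $(x,f)$ with $x \in \X$ and $f : X \to \M x$ a vertical arrow of $\LogSch$. An arrow
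\[ (a,b) : (x, f : X \to \M x) \to (y, g : Y \to \M y) \]
consists of $a : x \to y$ in $\X$ and $b : X \to Y$ in $\LogSch$ satisfying
\begin{equation} \label{square}
(\M a) f = g b.
\end{equation}
In particular $a$ lies over $\ul{b}$. The category $(\X,\M)$ projects to $\LogSch$ by $(x,f) \mapsto X$ and $(a,b) \mapsto b$.

\begin{prop} \label{prop:phi}
The projection $(\X,\M) \to \LogSch$ is a groupoid fibration.
\end{prop}

This is \cite[Proposition 1]{G}, and we prove it in \S\ref{section:phi}. The assignment $\M \mapsto (\X,\M)$ is the effect on objects of Gillam's $2$-functor
\[ \Phi_{\CFG} : \LogCFG/\Sch \to \CFG/\LogSch, \]
whose target is the $2$-category of groupoid fibrations over $\LogSch$. Its essential image consists of those that are equivalent over $\LogSch$ to some $(\X,\M)$.

\medskip
\noindent\textbf{Definition.} Let $\Z$ be a category over $\LogSch$. An object $z$ is \emph{minimal} if, for all vertical arrows $i : w' \to w$ and $j : w' \to z$, exactly one arrow $k : w \to z$ satisfies $ki = j$. The minimal objects span a full subcategory $\Z^m$.

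\begin{descentlemma}[Gillam]
Let $F : \Z \to \LogSch$ be a groupoid fibration. For $F$ to lie in the essential image of $\Phi_{\CFG}$, the following two conditions are necessary and sufficient.
\begin{enumerate}
\item[B1.] Every object of $\Z$ has a vertical arrow to a minimal object.
\item[B2.] If $i : w \to z$ is an arrow with minimal target, then $w$ is minimal exactly when $Fi$ is cartesian.
\end{enumerate}
When they hold, $\M := F|_{\Z^m}$ is an object of $\LogCFG/\Sch$, and $\Z$ is equivalent to $(\Z^m,\M)$ in $\CFG/\LogSch$.
\end{descentlemma}

Our proof exploits the fact that $\LogSch \to \Sch$ is arbitrary. The composite $\Z \to \Sch$ is also a fibered category, so Proposition~\ref{prop:phi} holds with $\Z$ in place of $\LogSch$. By B2, the inclusion $I : \Z^m \to \Z$ can then play the part of the log structure. This gives two canonical functors
\begin{equation} \label{span}
\vcenter{\xymatrix@R-8pt{ & (\Z^m,I) \ar[ld]_{s} \ar[rd]^{t} \\ \Z & & (\Z^m,\M). }}
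\end{equation}
The functor $s$ is a groupoid fibration. Its fibers are nonempty by B1, and they are contractible by the definition of a minimal object, so $s$ is an equivalence. The functor $t$ is an equivalence because $F$ is a groupoid fibration.

The proof of sufficiency in \cite{G} first shows that vertical arrows between minimal objects are invertible (Proposition~2 there) and establishes two further lifting properties of minimal objects (Lemmas~5 and~6). It then builds a functor in each direction from two systems of choices, and compares each composite with the identity. The argument below needs none of these three auxiliary results and none of these four constructions. Its one use of the universal property of minimal objects is a direct appeal to the definition. For necessity we keep the outline of \cite[Lemma 4]{G}, but identify the minimal objects by a shorter computation.

The question answered by the Descent Lemma is Olsson's \cite[3.5.3]{O}, and the construction of $(\X,\M)$ goes back to F.~Kato \cite[3.4]{FK}. Shentu \cite[\S 2.2]{Sh} and Spelier \cite[\S 2.1]{Sp} quote the lemma from \cite{G} without reproving it. Wise \cite[Appendix B]{W} supplements it with a criterion for openness of the minimal locus; we know that appendix only through the summary in \cite[\S 1.1]{W}. Gillam's is the only earlier proof of the full statement that we know, and our comparison is with it.

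\medskip
\noindent\textbf{Acknowledgements.} The definitions, the notation and the two statements above are taken from \cite{G}. The general devices in the proof are also old. Presenting an equivalence as a span of surjective equivalences is familiar from Makkai's anafunctors \cite{M}. Comparing two categories through a category of arrows that projects to both is the method of Quillen's proof of Theorem~A \cite{Q}. Fact (C4) below is the elementary case of the fiberwise criterion for trivial Kan fibrations \cite[Tag 01NU]{L}. What is added here is the second application of Proposition~\ref{prop:phi}, and the span \eqref{span} that it produces.

\section{Proofs} \label{section:proofs}

We first fix terminology and then take the statements in the order of the Introduction.

\subsection{Definitions} \label{section:definitions}

Let $P : \C \to \D$ be a functor. An arrow $f : c' \to c$ is \emph{cartesian} if, for each $g : c'' \to c$ and each factorization $Pg = (Pf)u$, there is a unique $h : c'' \to c'$ with $g = fh$ and $Ph = u$. We call $P$ a \emph{fibered category} if each arrow $d \to Pc$ lifts to a cartesian arrow with target $c$, and a \emph{groupoid fibration} if moreover all arrows of $\C$ are cartesian. The \emph{fiber} $\C_d$ consists of the objects over $d$ and the arrows over $\Id_d$. The following facts are immediate from the definition; see \cite[Proposition 3.4]{V}.

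\begin{enumerate}
\item[(C1)] Isomorphisms are cartesian, and a cartesian arrow over an identity is invertible. If $g$ is cartesian, then $gf$ is cartesian exactly when $f$ is.
\item[(C2)] Let $Q : \D \to \B$ be a second functor. If $f$ is cartesian for $P$ and $Pf$ is cartesian for $Q$, then $f$ is cartesian for $QP$.
\end{enumerate}

An \emph{equivalence over} $\B$ is an equivalence in which both functors commute strictly with the projections to $\B$ and both natural isomorphisms lie over identities of $\B$. For groupoid fibrations over $\B = \LogSch$, this is the notion of equivalence in $\CFG/\LogSch$ used in \cite{G}. Call $P$ a \emph{trivial fibration} if it is fully faithful and surjective on objects.

\begin{enumerate}
\item[(C3)] A trivial fibration between categories over $\B$, commuting with the projections, is an equivalence over $\B$.
\item[(C4)] A groupoid fibration is a trivial fibration if each fiber is \emph{contractible}, meaning nonempty with exactly one arrow from any object to any object.
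\end{enumerate}

For (C3), choose a preimage $\sigma d$ of each object $d$. Full faithfulness extends $\sigma$ to a functor with $P\sigma = \Id$, and lifts the equality $P\sigma P = P$ to a natural isomorphism $\sigma P \cong \Id$. For (C4), lift a given $u : Pc'' \to Pc$ to some $c' \to c$. This lift is cartesian, so the arrows $c'' \to c$ over $u$ correspond to the arrows $c'' \to c'$ in the fiber, of which there is exactly one.

\subsection{Proof of Proposition~\ref{prop:phi}} \label{section:phi}

Given an object $(y, g : Y \to \M y)$ and an arrow $b : X \to Y$, choose $a : x \to y$ over $\ul{b}$. Since $\M a$ is cartesian, some vertical $f$ solves \eqref{square}. Then $(a,b)$ lifts $b$.

To see that any arrow $(a,b) : (x,f) \to (y,g)$ is cartesian, take $(a',b') : (x',f') \to (y,g)$ and a factorization $b' = bd$. A lift of this factorization must be given by $(c,d)$, where $c : x' \to x$ is the unique arrow over $\ul{d}$ with $a' = ac$. This pair is indeed an arrow: $(\M c)f'$ and $fd$ are equal, because both lie over $\ul{d}$ and both give $gb'$ when composed with the cartesian arrow $\M a$. \qed

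\subsection{Minimal objects} \label{section:minimal}

The proof of sufficiency will not use this subsection.

The arrow $k$ in the definition of minimality is automatically vertical. Thus an object $z$ over $S \in \Sch$ is minimal exactly when $\Hom_{\Z_S}(-,z)$ takes all arrows of $\Z_S$ to bijections. An equivalence over $\LogSch$ induces equivalences on these fibers, so it preserves and reflects minimality. It also preserves the image of each arrow in $\LogSch$. Hence B1 and B2 are invariant under such equivalences.

\begin{lem} \label{lem:minimal}
An object $z = (y,g)$ of $(\X,\M)$ is minimal exactly when $g$ is invertible.
\end{lem}

\begin{proof}
If $g$ is invertible, then \eqref{square} has a unique solution $b$ for each $a$. Therefore
\[ \Hom\bigl((x,f),z\bigr) \cong \Hom_{\X}(x,y), \]
naturally in $(x,f)$. The first component of a vertical arrow of $(\X,\M)$ is a vertical arrow of $\X$, and so is invertible by (C1). Hence $\Hom(-,z)$ takes vertical arrows to bijections, and $z$ is minimal.

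If $z$ is minimal, the definition with $j = \Id_z$ gives a left inverse $(a,b)$ to the vertical arrow $(\Id_y,g) : (y,g) \to (y,\Id_{\M y})$. Thus $a = \Id$ and $bg = \Id$. Equation \eqref{square} for $(a,b)$ now reads $\Id = gb$.
\end{proof}

\subsection{Proof of the Descent Lemma} \label{section:descent}

\emph{Necessity.} By \S\ref{section:minimal} we may assume $\Z = (\X,\M)$. By Lemma~\ref{lem:minimal}, the arrows $(\Id_y,g) : (y,g) \to (y,\Id_{\M y})$ give B1. For B2, let $(a,b) : (x,f) \to (y,g)$ have minimal target. Then $g$ and $\M a$ are cartesian, so \eqref{square}, (C1) and the lemma give
\[ b \text{ cartesian} \iff f \text{ cartesian} \iff f \text{ invertible} \iff (x,f) \text{ minimal}. \]

\emph{Sufficiency.} Assume B1 and B2.

\medskip
\noindent\textbf{Step 1.} \emph{Proposition~\ref{prop:phi} applies to both $\M$ and $I$.}
Given $z \in \Z$ and an arrow $S \to \ul{Fz}$ of $\Sch$, lift the arrow first to a cartesian arrow $X \to Fz$ and then to an arrow $w \to z$. The result is cartesian over $\Sch$ by (C2), so $\Z \to \Sch$ is a fibered category. If $z$ is minimal, then so is $w$, by B2. The other half of B2 says that $F$ maps $\Z^m$ into $\Log$. By (C2), every arrow of $\Z^m$ is then cartesian for $\Z \to \Sch$, and hence for its restriction to the full subcategory $\Z^m$.

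So $\Z^m \to \Sch$ is a groupoid fibration, and $\M$ is an object of $\LogCFG/\Sch$. The inclusion $I : \Z^m \to \Z$ is an object of the same kind, relative to the fibered category $\Z \to \Sch$. Put $\W := (\Z^m,I)$. Its objects are the vertical arrows $i : w \to z$ of $\Z$ with $z$ minimal. Its arrows $i \to i'$ are the pairs $(a,h)$ with $ai = i'h$.

\medskip
\noindent\textbf{Step 2.} \emph{The projection $s : \W \to \Z$, $(i : w \to z) \mapsto w$, is a trivial fibration.}
It is a groupoid fibration by Proposition~\ref{prop:phi}. Its fiber over $w$ is nonempty by B1. An arrow in this fiber from $i : w \to z$ to $j : w \to z'$ is an arrow $k : z \to z'$ with $ki = j$, and there is exactly one because $z'$ is minimal. Now apply (C4).

\medskip
\noindent\textbf{Step 3.} \emph{The functor}
\[ t : \W \to (\Z^m,\M), \qquad (i : w \to z) \mapsto (z,Fi), \qquad (a,h) \mapsto (a,Fh), \]
\emph{is a trivial fibration.}
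It is surjective on objects because each vertical arrow $X \to Fz$ lifts to an arrow $w \to z$. An arrow $t(i) \to t(i')$ is a pair $(a,b)$ with $F(ai) = (Fi')b$. Since $i'$ is cartesian for $F$, exactly one $h$ over $b$ satisfies $ai = i'h$. So $t$ is fully faithful.

\medskip
Regard $\W$ as a category over $\LogSch$ by $Fs$. Both $s$ and $t$ commute with the projections to $\LogSch$, so (C3) gives equivalences $\Z \simeq \W \simeq (\Z^m,\M)$ over $\LogSch$. \qed

\section{Examples} \label{section:examples}

The proof is now complete. We add the form in which the argument applies to moduli problems, and its simplest instance.

\subsection{Basic objects} \label{section:basic}

In examples such as the log curves and log points of \cite[\S 3]{G}, one writes down a class of \emph{basic} objects and must prove that they are the minimal ones. Step~2 shows that it suffices to compare basic objects with one another. The second hypothesis below says, in Gillam's terminology, that the basic objects are weakly terminal in each fiber over $\Sch$.

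\begin{cor} \label{cor:basic}
Let $F : \Z \to \LogSch$ be a groupoid fibration and $\Z^b \subseteq \Z$ a full subcategory, whose objects we call basic. Assume:
\begin{enumerate}
\item Condition {\rm B2} holds with ``basic'' in place of ``minimal.''
\item Every $w \in \Z$ has a vertical arrow to a basic object, and for any two such arrows $i,j$ out of $w$ there is a unique $k$ with $ki = j$.
\end{enumerate}
Then $\Z \simeq (\Z^b, F|_{\Z^b})$ in $\CFG/\LogSch$, and $\Z^b = \Z^m$.
\end{cor}

\begin{proof}
Steps 1--3 use only these two properties of $\Z^m$, so they give equivalences $s$ and $t$ for $\Z^b$. Given $w$, choose a vertical arrow $i : w \to z$ with $z$ basic. By \S\ref{section:minimal}, the object $w = s(i)$ is minimal exactly when $t(i) = (z,Fi)$ is, that is, when $Fi$ is invertible. By (C1) and the first hypothesis, this happens exactly when $w$ is basic.
\end{proof}

\subsection{A log scheme} \label{section:representable}

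Fix $T \in \LogSch$, let $\Z = \LogSch/T$, and call an object $X \to T$ basic if it is a cartesian arrow. The first hypothesis of Corollary~\ref{cor:basic} is (C1). The second says that every $X \to T$ factors as a vertical arrow followed by a cartesian one, uniquely up to unique isomorphism. We recover the familiar fact that the minimal objects are the strict maps to $T$. In this example $\W$ is the category of all such factorizations $X \to Y \to T$, and $s$ composes the two arrows.

\end{document}
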